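\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Maximal functions along thin subsets of primes]
{A sieve proof of the $\ell^r(\Z)$ maximal theorem along thin subsets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mirek's maximal theorem for polynomial averages along
the primes of the form $\lfloor h(n)\rfloor$, in a wider range of exponents.
These primes are majorized by a Fej\'er kernel times a Selberg sieve weight.
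As a result, the function $h$ enters only one exponential sum, an unweighted
sum over an interval, and no bilinear sum has to be estimated.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The pointwise ergodic theorem along the set $\PP$ of primes goes back to
Bourgain \cite{B} and Wierdl \cite{W}. At its core is a maximal inequality on
the integers. Fix a polynomial $W:\Z\to\Z$ of degree $q\ge1$, and for
$S\subseteq\PP$ put
\[
 \MM_Sf(x)=\sup_{X}\frac1{|S\cap[1,X]|}
 \Big|\sum_{p\in S\cap[1,X]}f(x-W(p))\Big|,
\]
where empty averages are omitted. For the full set of primes one has
\begin{equation}\label{primes}
 \|\MM_{\PP}f\|_{\ell^r(\Z)}\lesssim\|f\|_{\ell^r(\Z)},\qquad 1<r\le\infty .
\end{equation}
This is due to Bourgain and Wierdl for $W(n)=n$, and to Nair \cite{N1,N2} and
Trojan \cite{T1} in general.\footnote{Trojan \cite{T2} reports an error in
\cite{N2}; a complete proof is in \cite{T1}. It is stated for integer
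coefficients, but one may pass from $W$ to $q!\,(W-W(0))$ by translating $f$
and moving it onto $q!\,\Z$.}

Mirek \cite{M} extended \eqref{primes} to the thin sets
\[
 \PP_h=\{p\in\PP:\ p=\lfloor h(n)\rfloor\text{ for some }n\in\N\}.
\]
The model case $h(x)=x^c$ gives the Piatetski-Shapiro primes. The general class
is the following.

\begin{defn}\label{defn}
For $c\in[1,2)$, the class $\mathcal F_c$ consists of the smooth functions
$h:[x_0,\infty)\to[1,\infty)$, $x_0\ge1$, with $h'>0$, $h''>0$ and
\[
 h(x)=C_hx^c\exp\Big(\int_{x_0}^x\frac{\vt(t)}t\,dt\Big),
\]
where $C_h>0$, and $\vt$ is smooth, tends to $0$ at infinity and satisfies:
\begin{enumerate}
\item[(i)] if $c>1$, then $x^j\vt^{(j)}(x)\to0$ for all $j\ge1$;
\item[(ii)] if $c=1$, then $\vt$ is positive and decreasing,
$\vt(x)\gtrsim_\eps x^{-\eps}$ for all $\eps>0$, $x/h(x)\to0$, and
$x^j\vt^{(j)}(x)/\vt(x)\to0$ for all $j\ge1$.
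\end{enumerate}
\end{defn}

Write $\vp$ for the inverse of $h$, and $\g=1/c$. Leitmann \cite{L} proved that
for $h\in\mathcal F_c$ with $1\le c<12/11$,
\begin{equation}\label{count}
 |\PP_h\cap[1,X]|\sim\frac{\vp(X)}{\log X}\qquad\text{as }X\to\infty.
\end{equation}
Let $c_q=(2^{2q+2}+2^q-2)/(2^{2q+2}+2^q-3)$. The main result of \cite{M} reads
as follows.

\begin{thm}[{\cite[Theorem 1.12]{M}}]\label{mirek}
If $h\in\mathcal F_c$ and $1\le c<c_q$, then $\MM_{\PP_h}$ is bounded on
$\ell^r(\Z)$ for every $1<r\le\infty$.
\end{thm}

We shall obtain it from a stronger statement, in which the averages are
normalized by the expected number of primes.

\begin{thm}\label{main}
If $h\in\mathcal F_c$ and $1\le c<2^q/(2^q-1)$, then for every $1<r\le\infty$,
\[
 \Big\|\sup_{X\ge h(x_0)+1}\frac{\log X}{\vp(X)}
 \sum_{p\in\PP_h\cap[1,X]}|f(\,\cdot-W(p))|\Big\|_{\ell^r(\Z)}
 \lesssim\|f\|_{\ell^r(\Z)}.
\]
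\end{thm}

Together with \eqref{count}, this gives Theorem \ref{mirek} for all
$c<\min\{12/11,\,2^q/(2^q-1)\}$. For $h(x)=x^c$ one may replace $12/11$ by
$243/205$, since Rivat and Wu \cite{RW} showed that
$|\PP_h\cap[1,X]|\gtrsim X^{\g}/\log X$ for $1<c<243/205$. For comparison,
$c_1=16/15$ and $c_2=66/65$.

The proof in \cite{M} rests on the formula
\begin{equation}\label{asym}
 \sum_{p\in\PP_h\cap[1,X]}\frac{\log p}{\vp'(p)}\,e^{2\pi i\xi W(p)}
 =\sum_{p\le X}e^{2\pi i\xi W(p)}\log p+O(X^{1-\chi}),\qquad\chi>0,
\end{equation}
which occupies most of that paper. It is derived from a truncated expansion of
the sawtooth function, Vaughan's identity, and estimates for Type I and Type II
sums with the phase $\xi W+m\vp$. Trojan \cite{T2} follows the same route to
variational estimates, in a range of $c$ that for large $q$ is wider than ours.
Mousavi's recent work on multiple averages \cite{Mo} also starts from a formula
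of this kind, due to Shao and Sun \cite{SS}.

Our proof does without \eqref{asym}. The maximal operator is positive, so on
each interval $(N,2N]$ we may replace the normalized indicator of $\PP_h$ by a
majorant $\nu\beta$. Here $\beta$ is a Fej\'er kernel evaluated at $\vp(n)$,
and $\nu$ is a sieve weight of very small level. The weight $\nu$ is a short
combination of linear phases, so removing $\beta$ is no harder than it would be
without $\nu$. What remains is to compare $\nu$ with the primes, a question in
which $h$ plays no part. Their difference is not small enough in the Fourier
sense to be summed over dyadic scales by interpolation when $r$ is near $1$.
However, the offending part has mean absolute value $O((\log N)^{\eps-1})$, and
this is $r$-th power summable over dyadic $N$ once $\eps<1-1/r$. This is
Lemma \ref{mainlem}, which we have not found in the literature.

As in \cite{M}, we quote \eqref{primes} and \eqref{count}. The latter serves
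only to change the normalization, and Theorem \ref{main} does not depend on it.
Beyond textbook facts, we quote one more result: the classical bound \eqref{DH}
of Davenport and Hua for the M\"obius function against polynomial phases. These
three results are themselves proved by bilinear methods, but none of them
concerns a sum involving both $W$ and $h$. Our argument yields upper bounds
only, so it does not replace \eqref{asym} in the further applications in
\cite{M}, to almost everywhere convergence and to the ternary Goldbach problem.

Several ingredients are borrowed. The weight $\nu$ is Selberg's, in the form
studied by Goldston and Y\i ld\i r\i m \cite{GY}. Green and Tao \cite{GT1} used
it to majorize the primes, and Li and Pan \cite{LP} used a sieve majorant to
find progressions in the Piatetski-Shapiro primes. Treating the tail of the
divisor sum for $\Lambda$ by M\"obius cancellation is a familiar device; see
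\cite{GT2}. The final comparison with $\MM_{\PP}$, by Plancherel's theorem and
interpolation, follows \cite{M}.

Section \ref{sphi} records what we need about $\vp$. The factors $\beta$ and
$\nu$ are treated in Sections \ref{sexp} and \ref{smain}, and are combined in
Section \ref{sproof}.

We write $e(t)=e^{2\pi it}$, and $\mu,\Lambda,\tau$ for the M\"obius, von
Mangoldt and divisor functions. The letter $N$ denotes a large power of $2$.
For a function $w$ on the integers of $(N,2N]$, set
\[
 \|w\|_{L^1}=\frac1N\sum_{N<n\le2N}|w(n)|,\qquad
 \|w\|_u=\sup_{\deg P\le q}\Big|\frac1N\sum_{N<n\le2N}w(n)e(P(n))\Big|,
\]
where $P$ runs over real polynomials. Implied constants and $o(1)$ terms may
depend on $h,W,r$ and on fixed exponents such as $\delta,\eps,A,B$. They are
uniform in all other variables, including $P$.

\section{Basic properties of the function $\vp$}\label{sphi}

\begin{lem}\label{philem}
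Let $h\in\mathcal F_c$. Then $\vp$ is increasing and concave. As $x\to\infty$,
we have $x\vp'(x)/\vp(x)\to\g$, $\vp'(x)\to0$, and
\begin{equation}\label{der}
 |\vp^{(k)}(x)|=x^{\g-k+o(1)}\qquad\text{for each fixed }k\ge0.
\end{equation}
\end{lem}

\begin{proof}
The first claim holds because $h$ is increasing and convex. Put
$\rho=1/(c+\vt)$. Since $yh'(y)=h(y)/\rho(y)$, we have
$x\vp'(x)=\vp(x)\rho(\vp(x))$. Hence $x\vp'(x)/\vp(x)\to\g$, which gives
\eqref{der} for $k=0,1$. Also $\vp(x)/x\to0$, by (ii) if $c=1$, and so
$\vp'(x)\to0$.

Let $\Theta=y\,\frac d{dy}$. Repeated differentiation gives
\[
 x^k\vp^{(k)}(x)=\vp(x)\rho_k(\vp(x)),\qquad\text{where}\quad
 \rho_1=\rho,\quad\rho_{k+1}=(\rho-k)\rho_k+\rho\,\Theta\rho_k.
\]
As $\Theta\rho=-\rho^2\Theta\vt$, induction shows that
\[
 \rho_k=\rho(\rho-1)\cdots(\rho-k+1)+Q_k,
\]
where $Q_k$ is a polynomial in $\rho,\Theta\vt,\Theta^2\vt,\dots$ in which every
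monomial contains some $\Theta^j\vt$ with $j\ge1$. Each such $\Theta^j\vt$ is a
linear combination of the functions $y^i\vt^{(i)}(y)$, $1\le i\le j$.

If $c>1$, then $Q_k\to0$ by (i), so $\rho_k\to\g(\g-1)\cdots(\g-k+1)\ne0$. If
$c=1$, then $Q_k=o(\vt)$ by (ii), and $\rho-1=-\vt\rho$, so
$|\rho_k|\sim(k-2)!\,\vt$ for $k\ge2$. In both cases $|\rho_k(y)|=y^{o(1)}$,
and \eqref{der} follows.
\end{proof}

\section{An exponential sum estimate}\label{sexp}

Let $M=\lfloor1/(2\vp'(N))\rfloor$. By Lemma \ref{philem}, $M\ge1$ for large
$N$, and $M\simeq N/\vp(N)=N^{1-\g+o(1)}$. The next lemma is a case of van der
Corput's higher derivative test. We derive it from the second derivative test
\cite[Theorem 2.2]{GK}: if $g$ is real and $C^2$, and
$0<\lambda\le|g''|\le\alpha\lambda$ on an interval $I$ of length at most $N$,
then
\begin{equation}\label{vdc}
 \Big|\sum_{n\in I}e(g(n))\Big|\lesssim\alpha N\lambda^{1/2}+\lambda^{-1/2}.
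\end{equation}

\begin{lem}\label{explem}
For $1\le|m|\le M$ we have
$\|e(m\vp)\|_u\le N^{o(1)}(|m|N^\g)^{-1/2^q}$.
\end{lem}

\begin{proof}
Let $G=P+m\vp$ with $\deg P\le q$, and put $Y=|m|N^\g\le N^{1+o(1)}$. By
\eqref{der}, $|G^{(q+1)}|=YN^{-q-1+o(1)}$ on $[N,2N]$. Write
$\Delta_sG(x)=G(x+s)-G(x)$. Weyl differencing \cite[Lemma 2.3]{V}, applied
$q-1$ times (not at all if $q=1$), gives
\[
 \Big|\frac1N\sum_{N<n\le2N}e(G(n))\Big|^{2^{q-1}}
 \lesssim N^{-q}\sum_{|s_1|,\dots,|s_{q-1}|<N}
 \Big|\sum_{n\in I_s}e(\Delta_{s_1}\cdots\Delta_{s_{q-1}}G(n))\Big|.
\]
Here $I_s$ is the interval of those $x$ for which $x+\sum_{i\in J}s_i\in(N,2N]$
for every $J\subseteq\{1,\dots,q-1\}$.

Put $H=|s_1\cdots s_{q-1}|$. The tuples with $H=0$ contribute $O(1/N)$. For the
others, the mean value theorem shows that the differenced phase has second
derivative of modulus $HYN^{-q-1+o(1)}\le N^{-1+o(1)}$ on $I_s$. By
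\eqref{vdc}, the inner sum is at most
\[
 N^{o(1)}\big(N^{1/2}+N^{(q+1)/2}(HY)^{-1/2}\big).
\]
The sum of $H^{-1/2}$ over these tuples is $O(N^{(q-1)/2})$. So the whole
right-hand side is at most $N^{o(1)}(N^{-1/2}+Y^{-1/2})=N^{o(1)}Y^{-1/2}$, as
required.
\end{proof}

Now define
\[
 \beta(n)=\sum_{|m|<M}\Big(1-\frac{|m|}M\Big)e(m\vp(n))
 =\frac1M\Big(\frac{\sin\pi M\vp(n)}{\sin\pi\vp(n)}\Big)^2\ge0,
\]
and put $\kappa=2^{-q}-(1-\g)$. The hypothesis $c<2^q/(2^q-1)$ says exactly
that $\kappa>0$.

\begin{lem}\label{betalem}
We have $\|\beta-1\|_u\le N^{-\kappa+o(1)}$. Moreover,
$\beta(n)\gtrsim N/\vp(N)$ whenever $n\in(N,2N]$ has the form
$\lfloor h(j)\rfloor$ with $j\in\N$.
\end{lem}

\begin{proof}
Summing Lemma \ref{explem} over $0<|m|<M$ gives
\[
 \|\beta-1\|_u\le N^{o(1)}M(MN^\g)^{-1/2^q}=N^{-\kappa+o(1)}.
\]
If $n=\lfloor h(j)\rfloor$, then $\vp(n)\le j<\vp(n+1)$. By concavity,
$0\le j-\vp(n)\le\vp'(N)\le1/(2M)$. Within distance $1/(2M)$ of an integer the
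Fej\'er kernel is at least $4M/\pi^2$, which proves the second claim.
\end{proof}

\section{The main lemma}\label{smain}

The function $h$ does not appear in this section. Fix $0<\delta<1$, let
$R=N^\delta$, and define
\[
 \Lambda_R(n)=\sum_{d\mid n,\ d\le R}\mu(d)\log\frac Rd,\qquad
 \nu(n)=\frac{\Lambda_R(n)^2}{\log R}\ge0.
\]
For every prime $p\in(N,2N]$ we have $\nu(p)=\log R$. Let
$\Lambda'(n)=\mathbf 1_{\PP}(n)\log n$.

\begin{lem}\label{mainlem}
For every $0<\eps<1$ there is a decomposition $\nu=\Lambda'+E_1+E_2$ on
$(N,2N]$ such that
\[
 \|E_1\|_{L^1}\lesssim(\log N)^{\eps-1},\qquad
 \|E_2\|_u\lesssim_A(\log N)^{-A}\quad\text{for all }A>0.
\]
\end{lem}

The cancellation comes from the theorem of Davenport \cite{D} and Hua \cite{H}:
for all $B>0$ and $x\ge1$,
\begin{equation}\label{DH}
 \sup_{\deg P\le q}\Big|\sum_{a\le x}\mu(a)e(P(a))\Big|
 \lesssim_{B,q}\frac{x}{(\log2x)^B}.
\end{equation}
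In this form, uniform in all coefficients, it is also the case of the circle in
\cite[Theorem 1.1]{GT3}. We first insert a coprimality condition.

\begin{lem}\label{coprime}
For all $B>0$, $x\ge1$ and $b\in\N$,
\[
 \sup_{\deg P\le q}\Big|\sum_{a\le x,\ (a,b)=1}\mu(a)e(P(a))\Big|
 \lesssim_{B,q}\frac{\tau(b)\,x}{(\log2x)^B}.
\]
\end{lem}

\begin{proof}
Let $t$ run over the positive integers all of whose prime factors divide $b$.
Then $\mu(a)\mathbf 1_{(a,b)=1}=\sum_{t\mid a}\mu(a/t)$, as one checks on prime
powers. Apply \eqref{DH} to each polynomial $P(t\,\cdot)$, and note that
$\log2x\lesssim\log(2x/t)\log2t$ for $t\le x$. The sum is then
\[
 \lesssim\sum_{t\le x}\frac{x/t}{(\log(2x/t))^B}
 \lesssim\frac x{(\log2x)^B}\sum_tt^{-1/2}
 =\frac x{(\log2x)^B}\prod_{p\mid b}(1-p^{-1/2})^{-1}.
\]
The factors with $p\ge5$ are at most $2$, so the product is $O(\tau(b))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mainlem}]
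We start from the identity
\[
 \Lambda_R^2=\Lambda_R\Lambda-\Lambda_R(\Lambda-\Lambda_R).
\]
Since $\Lambda_R(p^j)=\min\{\log p,\log R\}$, the function
$E_0=\Lambda_R\Lambda/\log R-\Lambda'$ on $(N,2N]$ is supported on proper prime
powers and bounded by $\log2N$. Thus
$\|E_0\|_{L^1}\lesssim N^{-1/2}(\log N)^2$.

For $n>1$ we have $\Lambda(n)=\sum_{d\mid n}\mu(d)\log(R/d)$, so
$\Lambda-\Lambda_R$ is the part of this sum with $d>R$. Multiply it by the sum
over $b\mid n$ that defines $\Lambda_R$. Only squarefree $b$ and $d$
contribute. Writing $g=(b,d)$ and $d=ag$, we have $(a,b)=1$, and the least
common multiple of $b$ and $d$ is $ab$. Therefore
\begin{equation}\label{expand}
 \Lambda_R(n)\big(\Lambda(n)-\Lambda_R(n)\big)
 =\sum_{b\le R}\mu(b)\log\frac Rb\ \sum_{g\mid b}\mu(g)
 \sum_{\substack{a>R/g,\ (a,b)=1\\ ab\mid n}}\mu(a)\log\frac R{ag}.
\end{equation}
Let $D=\exp((\log N)^{\eps/5})$. Split \eqref{expand} as $S_1(n)+S_2(n)$,
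according as $a\le D$ or $a>D$.

\smallskip
\noindent\emph{The estimate for $S_1$.}
Here $R/D<g\le b\le R$ and $R<ag\le RD$. So both logarithms in \eqref{expand}
have modulus at most $\log D$, and $b=gl$ with $l\le D$. At most $2N/(agl)$
integers $n\le2N$ are divisible by $ab$. Hence
\[
 \|S_1\|_{L^1}\le2(\log D)^2\sum_{R/D<g\le R}\ \sum_{a,l\le D}\frac1{agl}
 \lesssim(\log D)^5=(\log N)^\eps.
\]

\smallskip
\noindent\emph{The estimate for $S_2$.}
In $\sum_{N<n\le2N}S_2(n)e(P(n))$ write $n=abk$, and fix $b$, $g$ and $k$. Then
$a$ runs over the integers coprime to $b$ in a subinterval of $(D,2N/(bk)]$; in
particular we may assume $2N/(bk)>D$. The phase $P(abk)$ is a polynomial in $a$
of degree at most $q$, and the weight $\log(R/(ag))$ is monotone and
$O(\log N)$. By Lemma \ref{coprime} and partial summation, the sum over $a$ is
\[
 \lesssim_B\tau(b)\,\frac N{bk}\,\frac{\log N}{(\log D)^B}.
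\]
There are $\tau(b)$ choices of $g$, so for every $B>0$,
\[
 \|S_2\|_u\lesssim_B\frac{(\log N)^2}{(\log D)^B}
 \sum_{b\le R}\frac{\tau(b)^2}b\sum_{k\le2N}\frac1k
 \lesssim(\log N)^{7-B\eps/5}.
\]

The lemma follows with $E_1=E_0-S_1/\log R$ and $E_2=-S_2/\log R$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{mirek}}\label{sproof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $f\ge0$. Take $R=N^{\kappa/3}$ and $w_N=\nu\beta\ge0$. For a
function $w$ on $(N,2N]$, put
\[
 T_N[w]f(x)=\frac1N\sum_{N<n\le2N}w(n)f(x-W(n)).
\]
By Lemma \ref{betalem}, $w_N(p)\gtrsim N\log N/\vp(N)$ for
$p\in\PP_h\cap(N,2N]$. So for all dyadic $N\ge N_0$, with $N_0$ a large power
of $2$,
\[
 \sum_{p\in\PP_h\cap(N,2N]}f(x-W(p))\lesssim\frac{\vp(N)}{\log N}\,T_N[w_N]f(x).
\]
Lemma \ref{philem} gives $\vp(2N)/\vp(N)\to2^\g>1$, so the sum of
$\vp(N)/\log N$ over dyadic $N\in[N_0,X)$ is $O(\vp(X)/\log X)$. The primes
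$p\le N_0$ contribute only finitely many translates of $f$. It therefore
suffices to prove
\begin{equation}\label{goal}
 \Big\|\sup_{N\ge N_0}T_N[w_N]f\Big\|_{\ell^r(\Z)}\lesssim\|f\|_{\ell^r(\Z)}.
\end{equation}

We first remove $\beta$. Since $\mathbf 1_{d\mid n}=d^{-1}\sum_{j=1}^de(jn/d)$
and $\sum_{d\le R}\log(R/d)\le R$, we have $\|\Lambda_Rw\|_u\le R\|w\|_u$ for
every $w$. Using this twice, together with Lemma \ref{betalem}, we get
\[
 \|\nu(\beta-1)\|_u\le R^2N^{-\kappa+o(1)}=N^{-\kappa/3+o(1)}.
\]
Fix $0<\eps<1-1/r$, apply Lemma \ref{mainlem}, and put $E_3=E_2+\nu(\beta-1)$.
Then
\[
 w_N=\Lambda'+E_1+E_3,\qquad\|E_1\|_{L^1}\lesssim(\log N)^{\eps-1},\qquad
 \|E_3\|_u\lesssim_A(\log N)^{-A}.
\]
Because $w_N\ge0$, its $L^1$ norm is its mean. By Chebyshev's bound,
\[
 \|w_N\|_{L^1}\le\|\Lambda'\|_{L^1}+\|E_1\|_{L^1}+\|E_3\|_u\lesssim1,
\]
and consequently $\|E_3\|_{L^1}\lesssim1$ as well.

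The operator $T_N[w]$ has norm at most $\|w\|_{L^1}$ on $\ell^s(\Z)$ for all
$1\le s\le\infty$. This already gives \eqref{goal} for $r=\infty$, so let
$r<\infty$. By Plancherel's theorem, the norm of $T_N[w]$ on $\ell^2(\Z)$ is at
most $\|w\|_u$. The Riesz--Thorin theorem, with $A$ large in terms of $r$, then
shows that $T_N[E_3]$ has norm $O(1/\log N)$ on $\ell^r(\Z)$. Hence
\[
 \|T_N[E_1+E_3]f\|_{\ell^r(\Z)}\lesssim(\log N)^{\eps-1}\|f\|_{\ell^r(\Z)}.
\]
Finally, $T_N[\Lambda']f\lesssim\MM_{\PP}f$ pointwise, again by Chebyshev's
bound. We bound the supremum of the error terms by their $\ell^r$ sum over
$N=2^j$, and obtain
\[
 \Big\|\sup_{N\ge N_0}T_N[w_N]f\Big\|_{\ell^r(\Z)}
 \lesssim\|\MM_{\PP}f\|_{\ell^r(\Z)}
 +\Big(\sum_{j\ge1}j^{-r(1-\eps)}\Big)^{1/r}\|f\|_{\ell^r(\Z)}.
\]
The series converges because $r(1-\eps)>1$, so \eqref{primes} yields
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mirek}]
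We have $c_q\le16/15<12/11$ and $1-1/c_q=(2^{2q+2}+2^q-2)^{-1}<2^{-q}$. So both
\eqref{count} and Theorem \ref{main} apply when $c<c_q$. Together they control
the averages in $\MM_{\PP_h}$ for all large $X$. Only finitely many averages
remain, and each has norm at most $1$ on $\ell^r(\Z)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{An approach to pointwise ergodic theorems}, in
Geometric Aspects of Functional Analysis (1986/87), Lecture Notes in Math.
1317, Springer, 1988, 204--223.

\bibitem{D} H. Davenport, \emph{On some infinite series involving arithmetical
functions (II)}, Quart. J. Math. 8 (1937), 313--320.

\bibitem{GY} D. A. Goldston and C. Y. Y\i ld\i r\i m, \emph{Higher correlations
of divisor sums related to primes I: triple correlations}, Integers 3 (2003),
A5.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of
Exponential Sums}, Cambridge University Press, 1991.

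\bibitem{GT1} B. Green and T. Tao, \emph{The primes contain arbitrarily long
arithmetic progressions}, Ann. of Math. 167 (2008), 481--547.

\bibitem{GT2} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of
Math. 171 (2010), 1753--1850.

\bibitem{GT3} B. Green and T. Tao, \emph{The M\"obius function is strongly
orthogonal to nilsequences}, Ann. of Math. 175 (2012), 541--566.

\bibitem{H} L. K. Hua, \emph{Additive Theory of Prime Numbers}, Transl. Math.
Monogr. 13, American Mathematical Society, 1965.

\bibitem{L} D. Leitmann, \emph{The distribution of prime numbers in sequences
of the form $[f(n)]$}, Proc. London Math. Soc. 35 (1977), 448--462.

\bibitem{LP} H. Li and H. Pan, \emph{The Green--Tao theorem for
Piatetski-Shapiro primes}, arXiv:1901.09372.

\bibitem{M} M. Mirek, \emph{$\ell^p(\Z)$-boundedness of discrete maximal
functions along thin subsets of primes and pointwise ergodic theorems}, Math.
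Z. 279 (2015), 27--59; arXiv:1401.1361.

\bibitem{Mo} H. Mousavi, \emph{Polynomial configurations and pointwise averages
along Piatetski--Shapiro primes}, arXiv:2611.04575.

\bibitem{N1} R. Nair, \emph{On polynomials in primes and J. Bourgain's circle
method approach to ergodic theorems}, Ergodic Theory Dynam. Systems 11 (1991),
485--499.

\bibitem{N2} R. Nair, \emph{On polynomials in primes and J. Bourgain's circle
method approach to ergodic theorems II}, Studia Math. 105 (1993), 207--233.

\bibitem{RW} J. Rivat and J. Wu, \emph{Prime numbers of the form $[n^c]$},
Glasg. Math. J. 43 (2001), 237--254.

\bibitem{SS} X. Shao and Y.-C. Sun, \emph{Linear equations in Piatetski-Shapiro
primes}, arXiv:2605.18676.

\bibitem{T1} B. Trojan, \emph{Variational estimates for discrete operators
modeled on multi-dimensional polynomial subsets of primes}, Math. Ann. 374
(2019), 1597--1656.

\bibitem{T2} B. Trojan, \emph{Variational estimates for operators over some
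thin subsets of primes}, arXiv:1803.05692.

\bibitem{V} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed.,
Cambridge University Press, 1997.

\bibitem{W} M. Wierdl, \emph{Pointwise ergodic theorem along the prime
numbers}, Israel J. Math. 64 (1988), 315--336.

\end{thebibliography}

\end{document}
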